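# Γ-convergence of free-discontinuity problems with symmetric-gradient coercivity in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the compactness, identification and homogenisation theorems of Cagnetti, Dal Maso, Scardia and Zeppieri to free-discontinuity functionals that control only the symmetric part of the gradient. The surface integrands are bounded and may depend on the jump, with no monotonicity assumption. Volume and surface energies decouple in the limit in every dimension $n\ge2$ and for every exponent $p>1$. For varying surface integrands this was known only for $n=2$, $p\ge2$, and integrands independent of the jump. The main tool is a sharp piecewise Korn–Poincaré inequality in arbitrary dimension. A counterexample shows that boundedness cannot be replaced by the linear upper bound allowed in the full-gradient theory.

## 1. Introduction

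We consider the behaviour, as $k\to+\infty$, of the functionals
$$E_k(u,A)=\int_A f_k(x,e(u))\,dx+\int_{J_u\cap A}g_k(x,[u],\nu_u)\,d\mathcal H^{n-1}.\tag{1.1}$$
Here $A\subset\mathbb R^n$ is bounded and open, and $u\colon A\to\mathbb R^n$ is a generalised special function of bounded deformation. Its symmetric gradient is $e(u)$, and $[u]$ is its jump across the jump set $J_u$, oriented by $\nu_u$. These are the energies of heterogeneous brittle solids in linearised elasticity. The question is whether the effective energy has the same form, and whether the effective toughness is independent of the elastic moduli.

### 1.1. A brief account of the literature

For functionals coercive in the full gradient, decoupling was proved in [2] in the periodic case and in [16] in the scalar case. Cagnetti, Dal Maso, Scardia and Zeppieri [4] treated general vectorial sequences with
$$c_1|\xi|^p\le f_k(x,\xi)\le c_2(1+|\xi|^p),\qquad c_1\le g_k(x,\zeta,\nu)\le c_2(1+|\zeta|),\tag{1.2}$$
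where $\xi$ stands for $\nabla u$. They assume equicontinuity in $\xi$ and $\zeta$, and a weak monotonicity in $|\zeta|$. Their proof uses truncations and the coarea formula, and neither is available when only $e(u)$ is controlled.

The closest result on (1.1) is due to Friedrich, Perugini and Solombrino [14], building on [3, 8]. For bounded $g_k$ they prove compactness and an abstract integral representation, and they identify the volume integrand. They identify the surface integrand when $g_k$ is independent of the jump and either $n=2$ and $p\ge2$, or $g_k$ is a fixed continuous integrand. They leave the removal of these restrictions open. The obstacle is that the piecewise Korn inequalities of Friedrich [13] and of Friedrich and Solombrino [15] are planar. Different regimes are studied in [10] (linear growth) and [11] (asymptotically rigid bodies).

### 1.2. The main results: method of proof and comparison

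We remove these restrictions. Theorems 3.2–3.4 give compactness, identification by decoupled cell formulas, and homogenisation, for all $n\ge 2$, all $p>1$, and bounded jump-dependent $g_k$.

Compared with [4], coercivity is required only in $e(u)$. Equicontinuity of $f_k$ and the monotonicity conditions on $g_k$ are dropped, and the limit integrands are computed without extracting a subsequence. On the other hand, $g_k$ must be bounded. Theorem 3.5 shows that with the surface integrands of [4] the $\Gamma$-limit of (1.1) need not be an integral functional.

The new ingredient is Theorem 3.6. Outside a set of small perimeter, it approximates $u$ uniformly by a piecewise rigid function that has almost no jump outside $J_u$. Its proof has two parts.

1. We cover the graph of $u$ by neighbourhoods of graphs of rigid motions over balls $B_{r_i}$, with $\sum r_i^{n-1}$ controlled by the area of the crack. The radii are selected using the lengths of crack-free segments.
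2. We reduce to a cover of bounded depth, merge motions that are close, and remove thin tubes where the others nearly agree. Merging nearby motions is also the idea behind the sharp planar inequality in [15].

The abstract representation and the identification of the volume term are taken from [14].

### 1.3. Outline of the paper

Section 2 contains the notation and Section 3 the statements. The inequality is proved in Section 4 and used in Section 5 to build piecewise rigid competitors. Section 6 proves compactness and identification, and Section 7 gives the counterexample. Elementary properties of the cell formulas are in the Appendix.

## 2. Preliminaries and notation

We refer to [1] for $SBV$ and Caccioppoli partitions, and to [9] for $GSBD$.

**(a)** We fix $n\ge2$ and $1<p<\infty$, and write $\mathcal H:=\mathcal H^{n-1}$ and $\mathbb R^n_0:=\mathbb R^n\setminus\{0\}$. The Lebesgue measure, essential boundary and perimeter in $\mathbb R^n$ of a set $S$ are $|S|$, $\partial^*S$ and $P(S)$. The family of bounded open sets is $\mathscr A$. The space $L^0$ consists of the measurable maps $\mathbb R^n\to\mathbb R^n$, with convergence in measure on bounded sets. Constants $C_n$ depend only on $n$.

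**(b)** $GSBD^p(A)$ is the space of $u\in GSBD(A)$ with $e(u)\in L^p$ and $\mathcal H(J_u)<\infty$. If $u_k\to u$ in measure and $\|e(u_k)\|_{L^p}+\mathcal H(J_{u_k})$ is bounded, then $u\in GSBD^p(A)$ [9, Theorem 11.3].

**(c)** We set $Q_\rho(x):=x+(-\rho/2,\rho/2)^n$ and $Q^\nu_\rho(x):=x+R_\nu Q_\rho(0)$. Here $\nu\mapsto R_\nu\in O(n)$ is a Borel map with $R_\nu e_n=\nu$ and $Q^{-\nu}_\rho(x)=Q^\nu_\rho(x)$, chosen as in [4]. Moreover, $\ell_\xi(y):=\xi y$ and $u_{x,\zeta,\nu}:=\zeta\chi_{\{y:\,(y-x)\cdot\nu\ge0\}}$.

**(d)** A *rigid motion* is an affine map with skew-symmetric gradient. If $b$ is any affine map, $B$ is a ball or a cube, and $S\subset B$ satisfies $|S|\ge c|B|$, then
$$\sup_B|b|\le \frac{C(n,c)}{|S|}\int_S|b|\,dx.\tag{2.1}$$
Indeed, the subset of $B$ where $|b|<t\sup_B|b|$ has measure at most $C_nt|B|$.

**(e)** $PR(A)$ is the set of functions $w=\sum_jb_j\chi_{P_j}$, where $(P_j)$ is a Caccioppoli partition of $A$ and the $b_j$ are distinct rigid motions. Such a function belongs to $GSBD^p(A)$, with $e(w)=0$ and $J_w=A\cap\bigcup_j\partial^*P_j$ up to an $\mathcal H$-null set.

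**(f)** Let $A\in\mathscr A$ be Lipschitz and let $w_k\in PR(A)$ satisfy $\sup_k\mathcal H(J_{w_k})<\infty$. Suppose that $(w_k)$ is *bounded in measure*, that is, $\sup_k|\{|w_k|>t\}|\to0$ as $t\to\infty$. Then a subsequence converges in measure to some $w\in PR(A)$, and $\mathcal H(J_w\cap A')\le\liminf_k\mathcal H(J_{w_k}\cap A')$ for open $A'\subset A$. This follows from the compactness of ordered partitions [1, Theorem 4.19 and Remark 4.20], since by (2.1) the motions stay bounded on pieces of positive limit volume.

We shall use the following two results.

**Theorem 2.1** (Chambolle, Conti and Francfort [5]). *Let $q$ be a cube of side $s$, let $2q$ be the concentric cube of side $2s$, and let $u\in SBD^p(2q)$. There are a set $\omega\subset q$ and a rigid motion $a$ such that, with $c=c(n,p)$,*
$$|\omega|\le cs\,\mathcal H(J_u),\qquad\int_{q\setminus\omega}|u-a|^p\,dx\le cs^p\int_{2q}|e(u)|^p\,dx.$$

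**Theorem 2.2** (Chambolle and Crismale [6, Theorem 1.1]). *Let $\Omega\in\mathscr A$ be Lipschitz and $u\in GSBD^p(\Omega)$. There are bounded $u_j\in SBV^p(\Omega;\mathbb R^n)$, with $J_{u_j}$ closed in $\Omega$ and $u_j\in W^{1,\infty}(\Omega\setminus J_{u_j};\mathbb R^n)$, such that $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^p$, and $\mathcal H(J_{u_j}\triangle J_u)\to0$.*

## 3. Statement of the main results

Fix $0<c_1\le c_2$ and a continuous nondecreasing $\sigma\colon[0,\infty)\to[0,\infty)$ with $\sigma(0)=0$.

**Definition 3.1** (Volume and surface integrands). The class $\mathcal F$ consists of the Borel functions $f$ on $\mathbb R^n\times\mathbb R^{n\times n}_{\rm sym}$ that are continuous in $\xi$ and satisfy $c_1|\xi|^p\le f(x,\xi)\le c_2(1+|\xi|^p)$.

The class $\mathcal G$ consists of the Borel functions $g$ on $\mathbb R^n\times\mathbb R^n_0\times\mathbb S^{n-1}$ such that

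- (G1) $c_1\le g\le c_2$;
- (G2) $|g(x,\zeta,\nu)-g(x,\zeta',\nu)|\le\sigma(|\zeta-\zeta'|)\,\big(g(x,\zeta,\nu)+g(x,\zeta',\nu)\big)$;
- (G3) $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.

We denote by $E_{f,g}=F+G$ the functional (1.1) with integrands $f$ and $g$, where $F$ and $G$ are its volume and surface parts. It equals $+\infty$ at those $u\in L^0$ for which $u|_A\notin GSBD^p(A)$. We write $E_k\xrightarrow{\Gamma}E$ if $E_k(\cdot,A)$ $\Gamma$-converges to $E(\cdot,A)$ in $L^0$ for every $A\in\mathscr A$. Unless stated otherwise, $f_k\in\mathcal F$, $g_k\in\mathcal G$, and $E_k=F_k+G_k:=E_{f_k,g_k}$.

**Theorem 3.2** (Compactness). *There are $f\in\mathcal F$ and $g\in\mathcal G$ such that $E_k\xrightarrow{\Gamma}E_{f,g}$ along a subsequence.*

Let $m^{1,p}_F(w,A)$ be the infimum of $F(v,A)$ over $v\in W^{1,p}(A;\mathbb R^n)$ with $v=w$ near $\partial A$. Let $m^{\rm pr}_G(w,A)$ be the infimum of $G(v,A)$ over $v\in PR(A)$ with $v=w$ near $\partial A$. Define
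$$f''(x,\xi):=\limsup_{\rho\to0+}\limsup_{k\to\infty}\frac{m^{1,p}_{F_k}(\ell_\xi,Q_\rho(x))}{\rho^n},$$
$$g''(x,\zeta,\nu):=\limsup_{\rho\to0+}\limsup_{k\to\infty}\frac{m^{\rm pr}_{G_k}(u_{x,\zeta,\nu},Q^\nu_\rho(x))}{\rho^{n-1}}.$$
Define $f'$ and $g'$ in the same way with $\liminf_k$ in place of $\limsup_k$. By Lemma A.1, $f',f''\in\mathcal F$ and $g',g''\in\mathcal G$.

We write $f\simeq\tilde f$ if $f(x,\cdot)=\tilde f(x,\cdot)$ for a.e. $x$. We write $g\simeq\tilde g$ if $g(x,\cdot,\nu_\Sigma(x))=\tilde g(x,\cdot,\nu_\Sigma(x))$ for $\mathcal H$-a.e. $x$ on every $C^1$ hypersurface $\Sigma$.

Two pairs in $\mathcal F\times\mathcal G$ define the same functional exactly when they are equivalent in this sense. Sufficiency follows from the rectifiability of $J_u$. For necessity, test with $\ell_\xi$ and $\zeta\chi_D$, where $\xi$ and $\zeta$ are rational and $D$ is of class $C^1$.

**Theorem 3.3** (Identification of the $\Gamma$-limit). *Let $f\in\mathcal F$ and $g\in\mathcal G$.*

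*(i) If $f'\simeq f''\simeq f$ and $g'\simeq g''\simeq g$, then $E_k\xrightarrow{\Gamma}E_{f,g}$.*

*(ii) If $E_k\xrightarrow{\Gamma}E_{f,g}$, then $f\simeq f''$ and $g\simeq g''$.*

Thus the limit volume integrand depends only on $(f_k)$, and the limit surface integrand only on $(g_k)$. By Theorem 3.2, $\Gamma$-convergence is equivalent to the validity of the conclusion of (ii) along every subsequence.

**Theorem 3.4** (Homogenisation). *Let $f\in\mathcal F$ and $g\in\mathcal G$. Suppose that for all $x,\xi,\zeta,\nu$ the limits*
$$f_{\rm hom}(\xi):=\lim_{r\to\infty}\frac{m_F^{1,p}(\ell_\xi,Q_r(rx))}{r^n},\qquad g_{\rm hom}(\zeta,\nu):=\lim_{r\to\infty}\frac{m_G^{\rm pr}(u_{rx,\zeta,\nu},Q_r^\nu(rx))}{r^{n-1}}$$
*exist and do not depend on $x$. Let $\varepsilon_k\to0+$, $f_k(x,\xi):=f(x/\varepsilon_k,\xi)$ and $g_k(x,\zeta,\nu):=g(x/\varepsilon_k,\zeta,\nu)$. Then $E_k\xrightarrow{\Gamma}E_{f_{\rm hom},g_{\rm hom}}$. The hypothesis holds whenever $f$ and $g$ are $\mathbb Z^n$-periodic in $x$.*

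Condition (G2) cannot be omitted from Theorem 3.3. Let $g_k=1$ if $x_n=0$ and $\zeta=\pm e^{x_1}e_1$, and $g_k=2$ otherwise. Jumps of piecewise rigid functions are piecewise affine, so $g'=g''=2$. Yet $e^{x_1}e_1\chi_{\{x_n>0\}}$ has surface energy density $1$.

Nor can (G1) be relaxed to the bound in (1.2).

**Theorem 3.5** (Unbounded surface integrands). *Let $n=2$ and $f_k(x,\xi)=|\xi|^p$. There are open sets $O_k$ such that, for $g_k(x,\zeta,\nu):=1+|\zeta|\chi_{O_k}(x)$, no subsequence of (1.1) $\Gamma$-converges for all $A\in\mathscr A$ to a functional of the form (1.1).*

These $g_k$ satisfy all the assumptions of [4] on surface integrands.

The positive results rest on the following inequality.

**Theorem 3.6** (Piecewise Korn–Poincaré inequality). *For every $\theta>0$ there is $C=C(n,p,\theta)$ with the following property. Let $\Omega\in\mathscr A$ be Lipschitz, $u\in GSBD^p(\Omega)$, and $H:=\mathcal H(J_u)+\mathcal H(\partial\Omega)$. There are a set $\omega\subset\Omega$ and a function $a\in PR(\Omega)$, vanishing on $\omega$, such that*
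$$\mathcal H(J_a\setminus J_u)\le\theta H,\qquad\mathcal H(\Omega\cap\partial^*\omega)\le\theta H,\qquad|\omega|\le(\theta H)^{\frac n{n-1}},$$
$$\|u-a\|_{L^\infty(\Omega\setminus\omega)}\le C(\operatorname{diam}\Omega)^{1-1/p}H^{-1/p}\|e(u)\|_{L^p(\Omega)}.$$

We first deduce homogenisation from identification.

*Proof of Theorem 3.4.* We rescale as in [4]. Use $v\mapsto v(\varepsilon_k\cdot)/\varepsilon_k$ in the volume problem and $v\mapsto v(\varepsilon_k\cdot)$ in the surface problem; the latter map preserves piecewise rigidity. The quotients defining $f''$ and $g''$ become those in the statement, with $r=\rho/\varepsilon_k$ and with $x/\rho$ in place of $x$. Hence $f'=f''=f_{\rm hom}$ and $g'=g''=g_{\rm hom}$, and Theorem 3.3(i) applies.

In the periodic case, put $M(x,r):=r^{1-n}m_G^{\rm pr}(u_{x,\zeta,\nu},Q^\nu_r(x))$ and let $s\ge r\ge1$. On the mid-plane of $Q^\nu_s(y)$ take a cubic lattice of spacing $r+2\sqrt n$, aligned with the cube, and move each node to a nearest point of $x+\mathbb Z^n$. The cubes $Q_r^\nu$ centred at these points are disjoint. In those compactly contained in $Q^\nu_s(y)$, use translates of a competitor for $M(x,r)$. Elsewhere use $u_{y,\zeta,\nu}$.

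The additional jump has measure $O(r^{n-2})$ per cube and $O(rs^{n-2})$ near the boundary. Therefore
$$M(y,s)\le M(x,r)+C(1/r+r/s)\qquad\text{for all }x,y.$$
This gives $\limsup_s\sup_yM(y,s)\le\liminf_r\inf_xM(x,r)$, as required. The volume term is treated in the same way with an $n$-dimensional lattice, adding constants to the translated competitors. ∎

## 4. Proof of the piecewise Korn–Poincaré inequality

Until the last proof of this section we assume the following. The set $U$ is open with $\operatorname{diam}U\le1$. The function $u\in SBV^p(\mathbb R^n;\mathbb R^n)$ is locally Lipschitz in $U$ and vanishes outside $U$, so that $J_u\subset\partial U$. Finally,
$$\mathcal H(\partial U)\le H,\qquad\int|e(u)|^p\,dx\le H\tag{4.1}$$
for some $H\in(0,\infty)$.

For $y\in U$ and $\xi\in\mathbb S^{n-1}$, let $l(y,\xi)$ be the length of the component of $U\cap(y+\mathbb R\xi)$ containing $y$. Let $\varphi(y)$ be the mean value of $1/l(y,\xi)$ over $\xi\in\mathbb S^{n-1}$. Note that $\varphi\ge1$.

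**Lemma 4.1** (Visibility). *We have $\int_U\varphi\,dy\le H$. If $\varphi(y)\le1/(4r)$, then the set $V_r(y):=\{z\in B_r(y):[y,z]\subset U\}$ has measure at least $|B_r|/4$.*

*Proof.* On a line parallel to $\xi$, the integral of $1/l(\cdot,\xi)$ is the number of components of the section of $U$. This is at most the number of points of $\partial U$ on the line. Integrating over these lines gives $\int_Ul(y,\xi)^{-1}dy\le\mathcal H(\partial U)$, and we average in $\xi$.

If $\varphi(y)\le1/(4r)$, then $l(y,\xi)\ge2r$ for at least half of the directions. For each of them, one of the two segments $[y,y\pm r\xi)$ lies in $U$. ∎

**Proposition 4.2** (Covering the graph). *For every $K\ge1$ there are $\eta,C_K>0$, depending only on $n,p,K$, with the following property. There are a bounded open set $\omega_0$ and at most countably many open balls $B_i$ and rigid motions $a_i$ such that:*

*(i) $P(\omega_0)\le C_nH/K$;*

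*(ii) the radii $r_i$ of the balls belong to $\{2^{-j}:j\ge1\}$, and $\sum_ir_i^{n-1}\le C_KH$;*

*(iii) for every $x\in U\setminus\omega_0$ there is $i$ with $x\in B_i$ and $|u(x)-a_i(x)|<\eta$.*

*Proof.* In this proof $C$ depends only on $n,p,K$. Set $\kappa:=1-1/p$, $h:=|e(u)|$, and $\mu(B):=\mathcal H(\partial U\cap B)+\int_Bh^p\,dx$.

Call $x\in U$ *good* if $\mu(B_r(x))\le Kr^{n-1}$ for all $r>0$. Since $\mu(\mathbb R^n)\le2H$, the $5r$-covering lemma puts all other points of $U$ in a bounded union of open balls $\omega_0$ satisfying (i).

For a rigid motion $a$, write
$$S(a,x,r):=\{y\in U\cap B_r(x):|u(y)-a(y)|\le r^\kappa\}.$$

*Step 1: A finite list at each scale.* We show that there is $N=N(n,p,K)$ such that, for good $x$ and $r>0$, there are rigid motions $a^1,\dots,a^N$ with
$$\Big|(U\cap B_r(x))\setminus\bigcup_{m=1}^NS(a^m,x,r)\Big|\le\frac{|B_{r/2}|}8.\tag{4.2}$$

Take a grid of side $\delta r$, with $\delta\le1/(2\sqrt n)$, and apply Theorem 2.1 to the cubes that meet $B_r(x)$. Their number is bounded in terms of $n$ and $\delta$. Their doubles lie in $B_{2r}(x)$ and have bounded overlap. Hence the exceptional sets have total measure at most $C\delta r^n$.

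By Chebyshev's inequality, the other points where the error exceeds $r^\kappa$ have measure at most $C(\delta r)^pr^{n-1}r^{-\kappa p}=C\delta^pr^n$. A small $\delta=\delta(n,p,K)$ gives (4.2).

Define $c_0$ by $c_0r^n=|B_{r/2}|/(8N)$. Say that $a$ is *present at* $(x,r)$ if $|S(a,x,r)|\ge c_0r^n$.

*Step 2: Doubling the scale.* Let $x$ be good, let $a$ be present at $(x,r)$, and suppose that
$$|\{y\in U\cap B_r(x):\varphi(y)>1/(4r)\}|<c_0r^n/2.\tag{4.3}$$
We claim that some $a'$ is present at $(x,2r)$ and satisfies $|a(x)-a'(x)|\le Cr^\kappa$.

The set $S':=S(a,x,r)\cap\{\varphi\le1/(4r)\}$ has measure at least $c_0r^n/2$. Take the list of Step 1 at $(x,2r)$. For $y\in S'$ we have $V_r(y)\subset U\cap B_{2r}(x)$. By Lemma 4.1 and (4.2), some member $a'$ of the list satisfies
$$|V_r(y)\cap S(a',x,2r)|\ge|B_r|/(8N)=c_0(2r)^n.\tag{4.4}$$
One and the same $a'$ works for all $y$ in a set $S''\subset S'$ with $|S''|\ge c_0r^n/(2N)$. By (4.4), this $a'$ is present at $(x,2r)$.

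Put $D(y,z):=\int_0^1h(y+t(z-y))\,dt$. For a.e. pair $(y,z)$ with $[y,z]\subset U$,
$$|(u(z)-u(y))\cdot(z-y)|\le|z-y|^2D(y,z).$$
Also $(a'(z)-a'(y))\cdot(z-y)=0$. Hence, for a.e. $y\in S''$ and a.e. $z$ in the set in (4.4),
$$|(u(y)-a'(y))\cdot(z-y)|\le r^{1+\kappa}+r^2D(y,z).$$
The expression inside the modulus is affine in $z$. Applying (2.1) on $B_r(y)$ and writing $B:=B_{2r}(x)$, we obtain
$$|u(y)-a'(y)|\le Cr^\kappa+Cr^{1-n}\int_BD(y,z)\,dz.$$
Change variables in $y$ for $t\le1/2$ and in $z$ for $t\ge1/2$. Since $x$ is good, Hölder's inequality then gives
$$\int_B\int_BD(y,z)\,dz\,dy\le2^n|B|\int_Bh\,dy\le Cr^{2n-1/p}.$$
It follows that $\int_{S''}|u-a'|\,dy\le Cr^{n+\kappa}$. As $|u-a|\le r^\kappa$ on $S''$, the same bound holds for $a-a'$. The claim follows from (2.1) on $B_r(x)$.

*Step 3: Stopping.* Let $x$ be good. Since $u$ is Lipschitz near $x$ and $\kappa<1$, the constant $u(x)$ is present at $(x,r)$ for all small dyadic $r$. Start from such a radius and apply Step 2 as long as (4.3) holds. The process stops at some dyadic $r(x)\le1/2$, because $\varphi\ge1$.

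Since $\kappa>0$, the errors form a convergent geometric series. We obtain a motion $a_x$, present at $(x,r(x))$, such that
$$|u(x)-a_x(x)|\le C,\tag{4.5}$$
and (4.3) fails for $r=r(x)$.

*Step 4: Counting.* For dyadic $r$, let $X_r$ be the set of good points with $r(x)=r$. Let $Y_r\subset X_r$ be maximal among subsets with mutual distances at least $r$. The balls $B_r(z)$, $z\in Y_r$, cover $X_r$ and have bounded overlap. Since (4.3) fails in each of them,
$$\sum_r\#Y_r\,r^{n-1}\le C\sum_r\frac1r\,|\{\varphi>1/(4r)\}|\le C\int_U\varphi\,dy\le CH.\tag{4.6}$$

Fix $z\in Y_r$. For $x\in X_r\cap B_r(z)$, the set $S_x:=S(a_x,x,r)$ lies in $B_{2r}(z)$ and has measure at least $c_0r^n$. Fix an integer $L$ with $Lc_0>2|B_2(0)|$. There cannot be $L$ such sets whose pairwise intersections all have measure less than $c_0r^n/L$, since their union would have measure at least $Lc_0r^n/2>|B_{2r}(z)|$.

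So we can select fewer than $L$ points $x'\in X_r\cap B_r(z)$ such that each $S_x$ meets some $S_{x'}$ in measure at least $c_0r^n/L$. For such a pair, (2.1) gives $|a_x-a_{x'}|\le Cr^\kappa$ on $B_{2r}(z)$. By (4.5), $|u(x)-a_{x'}(x)|\le C$.

The pairs $(B_r(z),a_{x'})$ therefore satisfy (iii), and (ii) follows from (4.6). ∎

**Lemma 4.3** (Tubes). *Let $Z$ be an open cube of side $s$, let $t>0$ and $0<\tau\le1/2$, and let $b$ be a rigid motion with $\sup_Z|b|>t/\tau$. Then $P(Z\cap\{|b|<t\})\le C_n\tau s^{n-1}$.*

*Proof.* Suppose the set is nonempty. The operator norm of $W:=\nabla b$ then satisfies $\sqrt n\,s\|W\|\ge t/(2\tau)$. Since $W$ is skew-symmetric, there is an orthogonal projection $\pi$ onto a two-dimensional plane with $|Wy|\ge\|W\|\,|\pi y|$ for all $y$.

The image of the set under $\pi$ thus has diameter at most $4\sqrt n\,\tau s$. So the set lies in a box with two sides of this length and the others of length $\sqrt n\,s$. It is convex, so its perimeter is at most that of the box. ∎

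**Proposition 4.4** (Merging). *For every $\theta>0$ there are a bounded open set $\omega$ with $P(\omega)\le\theta H$ and a function $a\in PR(\mathbb R^n)$ such that $a=0$ on $\omega$, $J_a\subset\partial U\cup\partial^*\omega$ up to an $\mathcal H$-null set, and $|u-a|\le C(n,p,\theta)$ on $U\setminus\omega$.*

*Proof.* Apply Proposition 4.2 with $K$ so large that $P(\omega_0)\le\theta H/2$. Put $S:=\sum_ir_i^{n-1}\le C_KH$, and let $\Lambda\ge2$ be an integer to be chosen.

*Step 1: Nested cubes.* For dyadic $r\le1$, consider the grid of open cubes $y+\Lambda r(z+(0,1)^n)$, $z\in\mathbb Z^n$. If $y$ is uniformly distributed in $(0,\Lambda)^n$, a given ball of radius $r$ fails to lie in one cube with probability at most $2n/\Lambda$.

Hence we can fix $y$ so that the union $\omega_1$ of the balls $B_i$ cut by their own grid satisfies $P(\omega_1)\le C_nS/\Lambda$. Discard these indices. Enumerate the others so that $r_i$ is nonincreasing, which is possible because $S<\infty$. Let $Z_i\supset B_i$ be the grid cube of side $\Lambda r_i$. For $j<i$, either $Z_j\supset Z_i$ or the two cubes are disjoint.

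*Step 2: Bounded depth.* The function $\Psi:=\sum_i\chi_{Z_i}$ is lower semicontinuous and has total variation at most $2n\Lambda^{n-1}S$. By the coarea formula there is an integer $1\le T\le\Lambda^n$ such that the open set $\omega_2:=\{\Psi>T\}$ satisfies $P(\omega_2)\le2nS/\Lambda$.

Define
$$I(i):=\{j<i:Z_j\supset Z_i\},\qquad d(i):=\#I(i).$$
If $d(i)\ge T$, then $Z_i\subset\omega_2$, and we discard $i$. If $j\in I(i)$, then $d(j)<d(i)$. So the sets $I(i)$ of the remaining indices are unaffected.

*Step 3: Labels.* Let $\tau:=\Lambda^{-2n}$ and $t_d:=2\eta(1+1/\tau)^{T-d}$ for $0\le d\le T$, so that $t_{d-1}=t_d+t_d/\tau$. Call $j\in I(i)$ *near* $i$ if
$$\sup_{Z_i}|a_i-a_j|\le t_{d(i)}/\tau,$$
and *far* from $i$ otherwise. Let $\omega_3$ be the union of the sets $Z_i\cap\{|a_i-a_j|<t_{d(i)}\}$ over all far pairs. By Lemma 4.3,
$$P(\omega_3)\le C_nT\tau\Lambda^{n-1}S\le C_nS/\Lambda.$$
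Choose $\Lambda=\Lambda(n,p,\theta)$ so that $\omega:=\omega_0\cup\omega_1\cup\omega_2\cup\omega_3$ satisfies $P(\omega)\le\theta H$.

We define rigid motions $b_i$ recursively. If no index is near $i$, set $b_i:=a_i$. Otherwise choose an index $m(i)$ near $i$ and set $b_i:=b_{m(i)}$. By induction,
$$\sup_{Z_i}|a_i-b_i|\le d(i)\,t_0/\tau.\tag{4.7}$$

We claim that
$$j\in I(i),\ b_j\ne b_i\quad\Longrightarrow\quad|a_i-a_j|\ge t_{d(i)}\ \text{ on }Z_i\setminus\omega_3.\tag{4.8}$$
We argue by induction on $i$. If $j$ is far from $i$, the claim follows from the definition of $\omega_3$.

If $j$ is near $i$, then $m:=m(i)$ is defined, and $b_m=b_i\ne b_j$. Both $Z_m$ and $Z_j$ contain $Z_i$, so $m\in I(j)$ or $j\in I(m)$. Moreover $d(m),d(j)\le d(i)-1$. The inductive hypothesis gives $|a_m-a_j|\ge t_{d(i)-1}$ on $Z_i\setminus\omega_3$. On this set, therefore,
$$|a_i-a_j|\ge t_{d(i)-1}-t_{d(i)}/\tau=t_{d(i)}.$$
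This proves (4.8).

*Step 4: The partition.* All discarded balls lie in $\omega$. So the open sets $U_i:=\{x\in U\cap B_i:|u(x)-a_i(x)|<\eta\}$ of the remaining indices cover $U\setminus\omega$.

If $j<i$ and $x\in(U_i\cap U_j)\setminus\omega$, then $j\in I(i)$ and $|a_i(x)-a_j(x)|<2\eta\le t_{d(i)}$. By (4.8), $b_i=b_j$. We may therefore define $a:=b_i$ on $U_i\setminus\omega$, and $a:=0$ outside $U\setminus\omega$. By (4.7), $|u-a|\le\eta+Tt_0/\tau\le C(n,p,\theta)$ on $U\setminus\omega$.

Partition $\mathbb R^n$ according to the rigid motion used by $a$, and let $x\notin\partial U\cup\partial^*\omega$. If $x\notin\overline U$, or if $\omega$ has density $1$ at $x$, the piece with motion $0$ has density $1$ at $x$. Otherwise $x\in U$ and $\omega$ has density $0$ at $x$. Since $\omega$ is open, $x\notin\omega$. Thus $x$ lies in some $U_i$, and the piece with motion $b_i$ has density $1$ at $x$.

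All essential boundaries of the pieces therefore lie in $\partial U\cup\partial^*\omega$, which has finite $\mathcal H$-measure. By Federer's criterion, the pieces have finite perimeter. At most two pieces have density $1/2$ at any point, so the perimeters are summable. Hence $a\in PR(\mathbb R^n)$, with the stated inclusion for $J_a$. ∎

*Proof of Theorem 3.6.* By scaling we may assume $\operatorname{diam}\Omega=1$. Take $u_j$ from Theorem 2.2, extend it by zero, and set
$$H_j:=\mathcal H(J_{u_j}\cap\Omega)+\mathcal H(\partial\Omega),\qquad\lambda_j:=H_j^{-1/p}\|e(u_j)\|_{L^p}+1/j.$$
Then $u_j/\lambda_j$ satisfies (4.1) with $U=\Omega\setminus J_{u_j}$ and constant $H_j$. Proposition 4.4 gives sets $\omega_j$ and functions $a_j\in PR(\Omega)$, vanishing on $\omega_j$, with
$$P(\omega_j)\le\theta H_j,\qquad\mathcal H(J_{a_j}\setminus J_{u_j})\le\theta H_j,\qquad|u_j-a_j|\le C\lambda_j\ \text{ a.e. in }\Omega\setminus\omega_j.$$
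The isoperimetric inequality gives $|\omega_j|\le(\theta H_j)^{n/(n-1)}$.

Since $|a_j|\le|u_j|+C\lambda_j$, item (f) of Section 2 applies. Along a subsequence, $a_j\to a\in PR(\Omega)$ in measure and $\chi_{\omega_j}\to\chi_\omega$ in $L^1(\Omega)$. All assertions involving $\omega$ pass to the limit. Finally, for compact $\Sigma\subset J_u$,
$$\mathcal H(J_a\setminus J_u)\le\mathcal H(J_a\setminus\Sigma)\le\liminf_j\mathcal H(J_{a_j}\setminus\Sigma)\le\theta H+\mathcal H(J_u\setminus\Sigma),$$
and the last term can be made arbitrarily small. ∎

## 5. Piecewise rigid competitors

The next lemma replaces the coarea argument of [2, 4].

**Lemma 5.1.** *Fix $\zeta\in\mathbb R^n_0$, $\nu\in\mathbb S^{n-1}$, $M>0$ and $\varepsilon\in(0,1/2)$. Write $Q:=Q^\nu_1(0)$ and $\bar u:=u_{0,\zeta,\nu}$. There is $\delta>0$ with the following property. Suppose that $v\in GSBD^p(Q)$ satisfies*
$$\mathcal H(J_v)\le M,\qquad\|e(v)\|_{L^p}+\int_Q\min\{|v-\bar u|,1\}\,dx\le\delta.$$
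*Then there is $w\in PR(Q)$ such that $w=\bar u$ outside $Q^\nu_{1-\varepsilon}(0)$, $|w|\le|v|+|\zeta|+1$, and*
$$G(w,Q)\le G(v,Q)+2nc_2\varepsilon\qquad\text{for every }g\in\mathcal G.$$

*Proof.* Let $v_j$ satisfy the hypotheses with $\delta=1/j$. It suffices to construct $w$ for all large $j$.

Apply Theorem 3.6 with $\theta_j\to0$ sufficiently slowly. We obtain $a_j\in PR(Q)$ and sets $\omega_j$, with $a_j=0$ on $\omega_j$, such that the quantities
$$\mathcal H(J_{a_j}\setminus J_{v_j}),\qquad\mathcal H(Q\cap\partial^*\omega_j),\qquad|\omega_j|,\qquad\eta_j:=\|v_j-a_j\|_{L^\infty(Q\setminus\omega_j)}$$
tend to zero. In particular, $a_j\to\bar u$ in measure.

The pieces of $a_j$ have bounded total perimeter. By the isoperimetric inequality, those of volume at most $s$ have total volume at most $Cs^{1/n}$. For fixed $s$, the motion on any larger piece is within $o(1)$ of one of the constants $0,\zeta$ on a set of measure $s/4$. By (2.1), it is within $o(1)$ of that constant on all of $Q$.

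A diagonal argument now gives $\lambda_j\to0$ with the following property. If $\tilde a_j$ is obtained from $a_j$ by replacing each motion that is within $\lambda_j$ of $0$ or $\zeta$ on $Q$ by that constant, then
$$|\{\tilde a_j\ne\bar u\}|\to0.\tag{5.1}$$
Moreover $J_{\tilde a_j}\subset J_{a_j}$ up to a null set, and $\tilde a_j=0$ on $\omega_j$.

At $\mathcal H$-a.e. point of $(J_{\tilde a_j}\cap J_{v_j})\setminus\partial^*\omega_j$, the set $\omega_j$ has density $0$; density $1$ is excluded because $\tilde a_j$ jumps there. At $\mathcal H$-a.e. such point the normals can be chosen equal, and then $|[\tilde a_j]-[v_j]|\le2\eta_j+2\lambda_j$. By (G1)–(G3),
$$G(\tilde a_j,Q)\le G(v_j,Q)+2c_2M\sigma(2\eta_j+2\lambda_j)+c_2\mathcal H(J_{a_j}\setminus J_{v_j})+c_2\mathcal H(Q\cap\partial^*\omega_j).$$

By (5.1) and Fubini's theorem, there are $s_j\in(1-2\varepsilon,1-\varepsilon)$ such that the inner trace of $\tilde a_j$ on $\partial Q^\nu_{s_j}(0)$ differs from $\bar u$ on a set of $\mathcal H$-measure $o(1)$. Let $w_j:=\tilde a_j$ in this cube and $w_j:=\bar u$ outside it. Then
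$$G(w_j,Q)\le G(v_j,Q)+2(n-1)c_2\varepsilon+o(1),$$
uniformly in $g\in\mathcal G$. For large $j$, the function $w_j$ has all the required properties. ∎

**Lemma 5.2** (Blow-up). *Let $\Omega\in\mathscr A$ and $u_k,u\in GSBD^p(\Omega)$, with $u_k\to u$ in measure. Let $\mu(B)=\int_B\psi\,dx+\int_{J_u\cap B}\gamma\,d\mathcal H$ be a finite positive measure such that*
$$\limsup_kE_k(u_k,Q)\le\mu(\overline Q)\qquad\text{for every cube }Q\subset\subset\Omega.\tag{5.2}$$
*Then the following holds at $\mathcal H$-a.e. $x\in J_u$, with $\zeta:=[u](x)$ and $\nu:=\nu_u(x)$. For every $\varepsilon\in(0,1/2)$ and all sufficiently small $\rho$, there is a sequence $w_k\in PR(Q^\nu_\rho(x))$, bounded in measure and equal to $u_{x,\zeta,\nu}$ outside $Q^\nu_{(1-\varepsilon)\rho}(x)$, such that*
$$\limsup_kG_k(w_k,Q^\nu_\rho(x))\le\big(\gamma(x)+(1+2nc_2)\varepsilon\big)\rho^{n-1}.$$
*In particular, $g''(x,\zeta,\nu)\le\gamma(x)$.*

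*Proof.* For $\mathcal H$-a.e. $x\in J_u$ we have $\rho^{1-n}\mu(\overline{Q^\nu_\rho(x)})\to\gamma(x)<\infty$. Fix such a point. For small $\rho$ and large $k$, (5.2) gives $E_k(u_k,Q^\nu_\rho(x))\le(\gamma(x)+\varepsilon)\rho^{n-1}$.

Set $v_{k,\rho}(y):=u_k(x+\rho y)-u^-(x)$ on $Q^\nu_1(0)$, and $M:=(\gamma(x)+1)/c_1$. Then
$$\mathcal H(J_{v_{k,\rho}})\le M,\qquad\|e(v_{k,\rho})\|_{L^p}^p\le M\rho^{p-1}.$$
By the definition of a jump point, $v_{k,\rho}\to u_{0,\zeta,\nu}$ in measure as first $k\to\infty$ and then $\rho\to0$. So Lemma 5.1 applies for small $\rho$ and large $k$, with the integrand $g_k(x+\rho\,\cdot,\cdot,\cdot)\in\mathcal G$. Scaling back gives $w_k$. The pointwise bound in Lemma 5.1 gives boundedness in measure. ∎

Condition (5.2) holds when $(u_k)$ is a recovery sequence on $\Omega$ and $\mu$ is the localised $\Gamma$-limit at $u$. To see this, apply the liminf inequality on $\Omega\setminus\overline Q$.

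We also need a device from the Appendix of [4] for changing the jump. If $w\in PR(Q^\nu_\rho(x))$ has boundary datum $u_{x,\zeta,\nu}$, then
$$w':=w+(\zeta'-\zeta)\chi_{\{w=\zeta\}}\tag{5.3}$$
is piecewise rigid with datum $u_{x,\zeta',\nu}$. Up to null sets, $J_{w'}\subset J_w$ and $|[w']-[w]|\le|\zeta'-\zeta|$.

## 6. Compactness and identification of the $\Gamma$-limit

We use the following part of [14, Theorem 2.1, Remark 2.2(i) and Theorem 2.4(i)], which holds in every dimension.

**Theorem 6.1** (Friedrich, Perugini and Solombrino). *Let $\Omega\in\mathscr A$. Along a subsequence, for every open $A\subset\Omega$, the functionals $E_k(\cdot,A)$ $\Gamma$-converge on $GSBD^p(\Omega)$, with respect to convergence in measure, to*
$$\mathcal E(u,A)=\int_A\hat f(x,e(u))\,dx+\int_{J_u\cap A}\hat g(x,[u],\nu_u)\,d\mathcal H,$$
*where*
$$\hat g(x,\zeta,\nu)=\limsup_{\rho\to0+}\rho^{1-n}\inf\{\mathcal E(v,Q^\nu_\rho(x)):v\in GSBD^p(\Omega),\ v=u_{x,\zeta,\nu}\text{ near }\partial Q^\nu_\rho(x)\}.\tag{6.1}$$
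*If all the $g_k$ equal one constant and $f'=f''$ everywhere, then $\hat f(x,e(u))=f''(x,e(u))$ a.e., for every $u\in GSBD^p(\Omega)$.*

**Proposition 6.2.** *Suppose that the convergence in Theorem 6.1 holds for the whole sequence and that $f'=f''$ everywhere. Then $\mathcal E=E_{f'',g''}$ on $GSBD^p(\Omega)$.*

*Proof. Step 1: The volume term.* We have $E_{f_k,c_1}\le E_k\le E_{f_k,c_2}$. Along a further subsequence, Theorem 6.1 applies to both outer sequences, and both limits have volume density $f''(x,e(u))$. Comparing absolutely continuous parts gives $\hat f(x,e(u))=f''(x,e(u))$ a.e.

*Step 2: The lower bound for the surface term.* Lemma 5.2, applied to a recovery sequence for $u$, gives $g''(x,[u],\nu_u)\le\hat g(x,[u],\nu_u)$ $\mathcal H$-a.e. on $J_u$.

*Step 3: The upper bound for constant jumps.* Let $D\in\mathscr A$ be of class $C^1$, with inner normal $\nu(x)$, and let $u:=\zeta\chi_D$ with $\zeta\in\mathbb R^n_0$. We claim that
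$$\hat g(x,\zeta,\nu(x))\le g''(x,\zeta,\nu(x))\qquad\text{for $\mathcal H$-a.e. }x\in\Omega\cap\partial D.\tag{6.2}$$

Fix an open set $A\subset\Omega$ and $\varepsilon>0$. For $\mathcal H$-a.e. $x\in A\cap\partial D$ and all small $\rho<\varepsilon$, the cube $Q:=Q^{\nu(x)}_\rho(x)\subset\subset A$ has the following properties:

- $\mathcal H(Q\cap\partial D)\ge\rho^{n-1}/2$;
- $u=u_{x,\zeta,\nu(x)}$ in a neighbourhood of $\overline Q$, except in the strip $\{|(y-x)\cdot\nu(x)|\le\varepsilon\rho\}$;
- $\limsup_km^{\rm pr}_{G_k}(u_{x,\zeta,\nu(x)},Q)\le\int_{Q\cap\partial D}\big(g''(y,\zeta,\nu(y))+\varepsilon\big)\,d\mathcal H$.

The last property holds at Lebesgue points of the integrand, by the definition of $g''$. By Morse's covering theorem [12, Section 1.2], finitely many such closed cubes, pairwise disjoint, cover $A\cap\partial D$ up to $\mathcal H$-measure $\varepsilon$.

Let $v_k$ be an almost minimiser of the cell problem in each of these cubes, and let $v_k:=u$ elsewhere. The total volume of the cubes is at most $C\varepsilon$, with $C$ depending only on $n$ and $D$. The same bound holds for the measure of the jump of $v_k$ on their boundaries. Hence $|\{v_k\ne u\}|\le C\varepsilon$ and
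$$\limsup_kE_k(v_k,A)\le c_2|A|+\int_{A\cap\partial D}g''(y,\zeta,\nu(y))\,d\mathcal H+C(1+c_2)\varepsilon.$$
A diagonal argument as $\varepsilon\to0$ bounds $\mathcal E(u,A)$ by the first two terms on the right. Since $A$ is arbitrary, (6.2) follows.

*Step 4: The upper bound for general jumps.* Keep $D$ as above. At $\mathcal H$-a.e. $x\in\Omega\cap\partial D$, both (6.2) and the conclusion of Lemma 5.2 hold for all the functions $q\chi_D$, $q\in\mathbb Q^n\setminus\{0\}$. Here $\gamma(x)=\hat g(x,q,\nu)$, with $\nu:=\nu(x)$.

Fix such $x$ and $q$, and any $\zeta\in\mathbb R^n_0$. Take $w_k$ from Lemma 5.2 and use (5.3) to change its datum from $q$ to $\zeta$. By (G1) and (G2), the resulting functions satisfy
$$G_k(w_k',Q^\nu_\rho(x))\le\beta\,G_k(w_k,Q^\nu_\rho(x)),\qquad\beta:=1+\frac{2c_2}{c_1}\sigma(|\zeta-q|).$$
By item (f) of Section 2, a subsequence of $(w'_k)$ converges in measure to a piecewise rigid $w'$ equal to $u_{x,\zeta,\nu}$ near the boundary. Extend all these functions by zero. The liminf inequality and (6.2) give
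$$\mathcal E(w',Q^\nu_\rho(x))\le c_2\rho^n+\beta\big(g''(x,q,\nu)+(1+2nc_2)\varepsilon\big)\rho^{n-1}.$$
This holds for all small $\rho$. By (6.1), letting $\rho\to0$ and then $\varepsilon\to0$, we get $\hat g(x,\zeta,\nu)\le\beta g''(x,q,\nu)$. Letting $q\to\zeta$ and using $g''\in\mathcal G$, we obtain
$$\hat g(x,\zeta,\nu)\le g''(x,\zeta,\nu)\qquad\text{for all }\zeta\in\mathbb R^n_0.$$

The exceptional set of points $x$ does not depend on $\zeta$. Every jump set is covered, up to a null set, by countably many boundaries $\partial D$. This proves the inequality opposite to that of Step 2. ∎

*Proof of Theorem 3.2.* Call a subsequence *regular* if $f'=f''$ and $g'=g''$ everywhere along it. Regular subsequences exist by Lemma A.1, and passing to a further subsequence does not change these functions.

Take a regular subsequence and $A\in\mathscr A$. Apply Theorem 6.1 and Proposition 6.2 with $\Omega=A$, together with item (b) of Section 2. They show that each further subsequence has a subsequence along which $E_k(\cdot,A)$ $\Gamma$-converges in $L^0$ to $E_{f'',g''}(\cdot,A)$. By the Urysohn property,
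$$E_k\xrightarrow{\Gamma}E_{f'',g''}\quad\text{along every regular subsequence},\tag{6.3}$$
where $f''$ and $g''$ are computed along that subsequence. ∎

*Proof of Theorem 3.3.* (i) The densities of a regular subsequence lie between $f'$ and $f''$, and between $g'$ and $g''$. They are therefore equivalent to $f$ and $g$. Every subsequence contains a regular one, so (6.3) and the Urysohn property give the conclusion.

(ii) By (6.3), the densities of every regular subsequence are equivalent to $f$ and $g$. Thus $f\le f''$ and $g\le g''$, up to the null sets allowed by $\simeq$. Lemma 5.2, applied to recovery sequences for $q\chi_D$ with rational $q$, gives the opposite inequality for $g$.

For the volume term, fix $\xi$ and a cube $Q=Q_\rho(x)$. Choose a regular subsequence along which $m^{1,p}_{F_k}(\ell_\xi,Q)$ tends to the upper limit of the whole sequence. Along it, for $\varepsilon>0$, a.e. $y\in Q$ and all small $r$,
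$$\limsup_km^{1,p}_{F_k}(\ell_\xi,Q_r(y))\le\int_{Q_r(y)}(f(z,\xi)+\varepsilon)\,dz.$$
Cover $Q$, up to measure $\varepsilon$, by finitely many disjoint cubes of this kind. Use almost minimisers in them and $\ell_\xi$ elsewhere. Letting $\varepsilon\to0$, we obtain for the whole sequence
$$\limsup_km^{1,p}_{F_k}(\ell_\xi,Q)\le\int_Qf(z,\xi)\,dz.$$
Lebesgue differentiation gives $f''(\cdot,\xi)\le f(\cdot,\xi)$ a.e. Continuity in $\xi$ concludes the proof. ∎

## 7. Unbounded surface integrands

The counterexample is an infinite linkage. It moves at finite cost, but it locks when an arbitrarily small disc around its centre is reinforced.

*Proof of Theorem 3.5. Step 1: The linkage.* Identify $\mathbb R^2$ with $\mathbb C$. Let $\Phi(z):=\frac i2(z+\frac12)$, with fixed point $z_*$. For $j\ge0$, define the *nodes* $x_j:=\Phi^j(-1)$ and $y_j:=\Phi^j(1)$. Thus
$$x_1=-\tfrac i4,\qquad y_1=\tfrac{3i}4,\qquad x_2=\tfrac18+\tfrac i4,\qquad y_2=-\tfrac38+\tfrac i4.$$
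Let $K_j$ be the convex quadrilateral with vertices $x_j,x_{j+1},y_j,y_{j+1}$. Its sides are the *bars of generation $j$*. Since $x_2$ and $y_2$ are interior to $K_0$, the sets $K_j$ decrease to $z_*$, and distinct bars meet only at common endpoints.

For a vector field $V$ on the nodes, put
$$L(V;z,z'):=(V(z)-V(z'))\cdot(z-z'),\qquad L_j(V):=L(V;x_j,y_j).$$
If $\sum m_i=0$ and $\sum m_iz_i=0$, expanding the products gives $\sum_{i<l}m_im_lL(V;z_i,z_l)=0$. For four points in the plane this is the classical self-stress of the complete framework. Since $2x_j+2y_j-3x_{j+1}-y_{j+1}=0$, we get
$$4L_j(V)+3L_{j+1}(V)=\sum_{z\in\{x_j,y_j\}}\big(6L(V;z,x_{j+1})+2L(V;z,y_{j+1})\big).\tag{7.1}$$

Set $V_0(x_0):=0$ and $V_0(y_0):=1/2$. Extend $V_0$ recursively by requiring $L(V_0;z,z')=0$ on every bar. This is possible because each new node is attached by two nonparallel bars. By (7.1),
$$L_j(V_0)=(-4/3)^j.\tag{7.2}$$

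On each bar, $V_0$ agrees at the endpoints with a rigid motion. We estimate its angular velocity. Let $\alpha_j:=(V_0(y_j)-V_0(x_j))/(y_j-x_j)\in\mathbb C$. By (7.2), $|\operatorname{Re}\alpha_j|\le C(16/3)^j$. Subtract a rigid motion with angular velocity $\operatorname{Im}\alpha_j$. By linearity and similarity, $\operatorname{Im}\alpha_{j+1}$ and the angular velocities of generation $j$ all differ from $\operatorname{Im}\alpha_j$ by at most $C|\operatorname{Re}\alpha_j|$. These angular velocities are therefore $O((16/3)^j)$.

*Step 2: Thickening.* Let $s_j:=s(3/8)^j$. The *tube* of a bar of generation $j$ is its open $s_j$-neighbourhood. Let $T_j$ be the union of these four tubes, and set
$$T:=\bigcup_jT_j,\qquad O_k:=T\cup B_{1/k}(z_*).$$
For $z\in\{x_j,y_j\}$, let $D_z:=B_{Ms_j}(z)$. By self-similarity and $s_j\le s2^{-j}$, we can fix $M$ large and then $s$ small so that:

- the discs $D_z$ have disjoint closures;
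- each closed disc meets only the tubes of bars ending at its centre;
- outside the discs, the closures of the tubes are disjoint.

In particular, each point lies in at most two sets $T_j$.

Define $u:=V_0(z)$ on $D_z$. On the rest of each tube let $u$ be the rigid motion of its bar, and let $u:=0$ elsewhere. The perimeters are summable, so $u$ is piecewise rigid. Inside $T$ it jumps only on the circles $\partial D_z$, by at most $Cs_j(16/3)^j$ for $z\in\{x_j,y_j\}$. Since $\sum_js_j^2(16/3)^j<\infty$, the measure
$$\lambda(A):=\int_{J_u\cap A}\big(1+|[u]|\chi_T\big)\,d\mathcal H^1$$
is finite. It has no atoms.

Suppose that a subsequence $\Gamma$-converges to a functional $E$ of the form (1.1). If $z_*\notin\overline A$, then $E_k(u,A)=\lambda(A)$ for large $k$, so $E(u,A)\le\lambda(A)$. The integrals in (1.1) do not charge points. Writing $B_r:=B_r(z_*)$, monotone convergence gives
$$E(u,B_r)\le\lambda(B_r)\to0\qquad\text{as }r\to0.\tag{7.3}$$

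*Step 3: A lower bound independent of $r$.* Fix $r$, and choose $j_0$ with $T_j\subset\subset B_r$ for all $j\ge j_0$. Let $v$ satisfy $E_k(v,B_r)<\infty$. A $GSBD$ function with integrable jump is locally in $SBD$ [7]. So the symmetric distributional derivative $\mathrm Ev$ is a measure on $O_k\cap B_r$, and
$$|\mathrm Ev|(O_k\cap B_r)\le E_k(v,B_r)+|B_r|.\tag{7.4}$$

For $j\ge j_0$ and $z\in\{x_j,y_j\}$, let $\bar v(z)$ be the mean of $v$ on $B_{s_j/2}(z)$. We use two estimates for such means.

- Slide a disc of radius $t$ along a segment. The component of the mean along the segment changes by at most $C/t$ times the $|\mathrm Ev|$-measure of the swept region.
- Means on concentric discs of radii $t$ and $3t/8$ differ by at most $C/t$ times the $|\mathrm Ev|$-measure of the larger disc. This follows from the Korn–Poincaré inequality in $BD$, since a rigid motion has the same mean on both.

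For a bar $[z,z']$ of generation $j$, these give
$$|L(\bar v;z,z')|\le C2^{-j}s_j^{-1}|\mathrm Ev|(T_j)\le C(4/3)^j|\mathrm Ev|(T_j).$$
By (7.1), the numbers $\beta_j(v):=(-3/4)^jL_j(\bar v)$ satisfy $|\beta_j(v)-\beta_{j+1}(v)|\le C|\mathrm Ev|(T_j)$.

For large $j$, the $s_j$-neighbourhood of the diagonal $[x_j,y_j]$ lies in $B_{1/k}\cap B_r$. The sliding estimate then gives $|\beta_j(v)|\le C|\mathrm Ev|(B_{C2^{-j}})$, which tends to $0$. Summing over $j\ge j_0$ and using (7.4), we obtain
$$|\beta_{j_0}(v)|\le C\big(E_k(v,B_r)+|B_r|\big),\tag{7.5}$$
with $C$ independent of $v$, $k$ and $r$.

Let $(v_k)$ be a recovery sequence for $u$ on $B_r$. By (7.4), the Sobolev–Korn inequality in $BD$, and (2.1), it is bounded in $L^2$ on the two discs that define $\beta_{j_0}$. It therefore converges to $u$ in $L^1$ there. By (7.2), $\beta_{j_0}(v_k)\to1$. Thus (7.5) gives $1\le C(E(u,B_r)+|B_r|)$ for every $r$, contradicting (7.3). ∎

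## Appendix

The following lemma adapts the Appendix of [4] to the present cell problems.

**Lemma A.1.** *We have $f',f''\in\mathcal F$ and $g',g''\in\mathcal G$. Along a subsequence, $f'=f''$ and $g'=g''$ everywhere.*

*Proof.* For $R\in O(n)$, set
$$M_k(x,R,\rho,\zeta):=\rho^{1-n}m^{\rm pr}_{G_k}\big(u_{x,\zeta,Re_n},\,x+RQ_\rho(0)\big).$$
Testing with the datum gives $M_k\le c_2$. For any competitor $w$, almost every line through the cube parallel to $Re_n$ meets $\partial^*\{w=\zeta\}$ inside the cube. Hence $M_k\ge c_1$. By (5.3) and (G2),
$$\big(1-\sigma(|\zeta-\zeta'|)\big)M_k(x,R,\rho,\zeta')\le\big(1+\sigma(|\zeta-\zeta'|)\big)M_k(x,R,\rho,\zeta).\tag{A.1}$$
These facts give (G1) and (G2) for $g'$ and $g''$. Property (G3) follows from $u_{x,-\zeta,-\nu}=u_{x,\zeta,\nu}-\zeta$ a.e.

Let $0<t<1$, $(1+t)\rho\le\rho'\le(1+2t)\rho$, and $|x-x'|/\rho+|R-R'|\le ct$, with $c=c(n)$ small. The cube with parameters $(x,R,\rho)$ is then compactly contained in the one with parameters $(x',R',\rho')$. Extending a competitor by the new datum adds jump of measure at most $Ct\rho^{n-1}$. Hence
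$$M_k(x',R',\rho',\zeta)\le M_k(x,R,\rho,\zeta)+Ct.\tag{A.2}$$

For $j\ge2$ and rational $\rho$, choose Borel approximations $x_{j,\rho}$, $R_j$, $\zeta_j$ of $x$, $R_\nu$, $\zeta$ with values in fixed countable dense sets. Take the errors to be at most $c\rho/(4j)$, $c/(4j)$ and $1/j$, respectively. Using (A.1) and (A.2) in both directions, with $t=1/j$, we find
$$g''(x,\zeta,\nu)=\lim_{j\to\infty}\ \limsup_{\rho\to0+,\ \rho\in\mathbb Q}\ \limsup_{k\to\infty}M_k(x_{j,\rho},R_j,\rho,\zeta_j).$$
The same formula with $\liminf_k$ gives $g'$. Both functions are therefore Borel. They coincide along any subsequence for which $M_k$ converges at these countably many parameters.

For the volume term, let $N_k(x,\rho,\xi):=\rho^{-n}m^{1,p}_{F_k}(\ell_\xi,Q_\rho(x))$. Jensen's inequality and the competitor $\ell_\xi$ give $c_1|\xi|^p\le N_k\le c_2(1+|\xi|^p)$. Let $x',\rho'$ be as above and $|\xi-\xi'|\le t$. Additive constants do not affect the energy, so we may interpolate with a cut-off between $\xi(y-x)$ and $\xi'(y-x)$ in the region between the two cubes. This gives
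$$N_k(x',\rho',\xi')\le N_k(x,\rho,\xi)+Ct(1+|\xi|^p).$$
Hence $f'$ and $f''$ are continuous in $\xi$. Measurability and the choice of the subsequence follow as for the surface term. ∎
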